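\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{restate}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Constant time $k$-independence from a read-only seed of optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Siegel proved that a highly independent hash function stored in linear space needs logarithmic time per value.
Christiani and Pagh avoided this cost for sequential generation by repeatedly rewriting tables of $k\poly\log k$ words.
We show that the cost is additive, and that no large table has to be rewritten.
We give a randomized construction of a $k$-independent function from $n$ keys to a finite field that occupies $O(k)$ read-only words and returns $\ell$ consecutive values, from any starting point, in time $O(\ell+\log n)$.
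It yields a generator with worst-case constant time per value, $O(\log n)$ words of writable memory, and seek time $O(\log n)$.
A new tradeoff between time and writable memory shows that these bounds are all optimal for $\log n\le k\le n^{1-\Omega(1)}$.
\end{abstract}

\section{Introduction}
A sequence of $n$ random field elements is $k$-independent if any $k$ of them are independent and uniform.
Such a sequence can be described by $O(k)$ words, but reading it from so short a description is expensive.
By a theorem of Siegel~\cite{siegel}, computing the value at a given position takes $\Omega(\min\{k,\log(n/k)\})$ memory probes.
Christiani and Pagh~\cite{cp} showed that the values can nevertheless be produced in constant time each if they are requested in order.
Their generator works in batches of $k\poly\log k$ values and computes new tables for each batch.

This leaves open what has to be given up in order to escape Siegel's bound.
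We answer the question for linear space.
It is enough to ask for about $\log n$ adjacent values at a time, and asymptotically fewer are not enough.
The logarithmic cost is paid once per access, after which each further value takes constant time.

\paragraph{Significance.}
A generator that rewrites its tables serves one reader, who moves forward through the sequence.
Our structure never changes after initialization.
Any number of processors can share it, each keeping $O(\log n)$ private words, and each can jump to any position as quickly as Siegel's bound allows.
The same structure is a hash function with vector values.
An algorithm that needs at least $\log n$ random values per key, as many sketching algorithms do, gets them in constant time each, for arbitrary keys and in optimal space.

\paragraph{Methods.}
A block of $\Theta(\log n)$ values is computed by reading $\Theta(\log n)$ table cells and applying the transpose of a linear-time code.
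The difficulty is that $k$ values may lie in $k$ different blocks.
Those blocks read every cell many times over, so the usual unique neighbor argument is unavailable.
We instead give each cell a random pole $\alpha$ and let block $x$ read the cell with coefficient $1/(x-\alpha)$.
A linear dependency must then satisfy an unlikely equation at every cell it touches, so it suffices to count touched cells.

The count can be certified by looking at only $O(k/\log n)$ of the blocks.
Hence the cell addresses can come from a function of lower independence, which we build recursively.
The lower levels have more and more spare space and need fewer and fewer probes.
Their costs form a harmonic series with sum $O(\log n)$.

\paragraph{Relation to the literature.}
Summing table entries over the neighbors in an expander is due to Siegel~\cite{siegel}.
Larsen et al.~\cite{larsen} match his bound in the cell probe model, where the expander is free.
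Christiani, Pagh and Thorup~\cite{cpt} come close to it on the word RAM by alternating between independence and expansion.
We use that alternation, but recurse on the independence where they recurse on the key length.
They also observe that their method gives a generator with amortized time $O(t)$ and space about $kn^{1/t}$.

The closest result in spirit is that of Dodis, Lovett and Wichs~\cite{dlw}.
They show nonconstructively that a $k$-independent function on $b$-bit strings can have a seed of $O(kb)$ bits and read $O(b)$ of them per evaluation.
That result counts probes, and its unit of independence is a whole output.
We bound running time, include the expander in the space bound, and make any $k$ individual words independent.
Taking whole blocks as the unit would cost a factor $\log n$ in space.

Several other tools are borrowed.
The code is Spielman's~\cite{spielman}, and Ishai et al.~\cite{ikos} already used transposed linear-time codes for hashing.
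The hitting property of expander walks goes back to Ajtai, Koml\'os and Szemer\'edi~\cite{aks}.
Reducing the probability of failure by treating small sets separately follows Applebaum and Kachlon~\cite{ak}.
Our lower bound uses cell sampling, as in~\cite{siegel,larsen12}.

\subsection{Our contribution}
We use the model of~\cite{cp}, a word RAM with constant time arithmetic in a finite field $\F$.
Throughout, $c\ge1$ is an arbitrary constant and $k\le n\le|\F|^c$.
The main result is the following.

\begin{theorem}\label{thm:main}
There is a randomized data structure for a function $h:[n]\to\F$ that is $k$-independent with failure probability at most $2/n$.
It occupies $O(k)$ read-only words and is initialized in expected time $O(k)+\poly\log|\F|$.
It outputs any $\ell$ consecutive values of $h$ in time $O(\ell+\min\{k,\log n\})$, using $O(\min\{k,\log n\})$ words of workspace.
\end{theorem}

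\begin{theorem}\label{thm:gen}
There is a worst-case constant time $k$-generator with range $\F$, period $n$, failure probability at most $2/n$ and space $O(k)$, whose workspace and seek time are $O(\min\{k,\log n\})$.
\end{theorem}

A somewhat larger workspace buys a much smaller probability of failure.

\begin{theorem}\label{thm:error}
For every constant $\varepsilon\in(0,1)$ there are worst-case constant time $k$-generators with range $\F$, period $n$, and workspace and seek time $\poly\log n$, that have either
\begin{itemize}
\item[(a)] failure probability zero and space $k^{1+\varepsilon}\poly\log n$, or
\item[(b)] failure probability at most $2^{-k^{1-\varepsilon}}$ and space $O(k)$, provided that $k\ge(\log n)^a$ for a constant $a$ depending on $\varepsilon$.
\end{itemize}
\end{theorem}

Finally, we show that for generators Siegel's bound applies to the product of time and workspace.

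\begin{theorem}\label{thm:lower}
Consider a $k$-generator with range $\F$, period $n$ and failure probability at most $1/2$.
Suppose that it has $S$ read-only words, keeps $s\ge1$ writable words between calls, and makes at most $tn$ expected probes to the read-only words during its $n$ calls. Then
\[
(t+1)\,s=\Omega\left(\min\left\{k,\ \frac{\log(n/k)}{\log(2+S/k)}\right\}\right).
\]
\end{theorem}

Space $\Omega(k)$ is needed because $k$ outputs have entropy $k\log|\F|$.
For $k\le n^{1-\Omega(1)}$ and $S=O(k)$, Theorem~\ref{thm:lower} with $t=O(1)$ shows that the workspace in Theorem~\ref{thm:gen} is optimal.
With $s=O(1)$ it recovers Siegel's bound, so the time in Theorem~\ref{thm:main} is optimal for every $\ell$.
Table~\ref{tab:results} compares the constructions.

\begin{table}[htpb]
\centering\small
\begin{tabular}{lllll}
\toprule
\bf Construction & \bf Time & \bf Space & \bf Workspace & \bf Comment\\
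\midrule
Polynomials~\cite{joffe} & $O(k)$ & $O(k)$ & $O(1)$ & Explicit.\\
\cite[Corollary 1]{cpt} & $O(t^3)$ & $O(kn^{1/t}t^3)$ & $O(t^3)$ & Failure $1/n$.\\
\cite[Theorem 1]{cp} & $O(1)$ & $k\poly\log k$ & $k\poly\log k$ & Explicit.\\
\cite[Theorem 2]{cp} & $O(1)$ & $O(k\log^{2+\varepsilon}k)$ & $\Omega(k)$ & Probabilistic.\\
Theorem~\ref{thm:gen} & $O(1)$ & $O(k)$ & $O(\log n)$ & Failure $2/n$.\\
Theorem~\ref{thm:error}(a) & $O(1)$ & $k^{1+\varepsilon}\poly\log n$ & $\poly\log n$ & Explicit.\\
Theorem~\ref{thm:error}(b) & $O(1)$ & $O(k)$ & $\poly\log n$ & Failure $2^{-k^{1-\varepsilon}}$.\\
\bottomrule
\end{tabular}
\caption{Time per value and memory in words for generating $n$ values that are $k$-independent. The workspace is the writable part of the space.}
\label{tab:results}
\end{table}

\paragraph{What remains open.}
Our constructions with $O(k)$ space are not explicit, since their setup can fail.
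We also do not solve the long-standing problem of explicit hashing with $k=n^{\Omega(1)}$, space $n^{1-\Omega(1)}$ and constant time for a single key.

\paragraph{Overview of paper.}
Section~\ref{sec:prelim} collects definitions and known tools.
Section~\ref{sec:level} shows how to raise the independence of a function, and Section~\ref{sec:main} iterates this step to prove Theorems~\ref{thm:main} and~\ref{thm:gen}.
Sections~\ref{sec:error} and~\ref{sec:lower} prove Theorems~\ref{thm:error} and~\ref{thm:lower}.
Section~\ref{sec:app} gives applications.

\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{0,\dots,n-1\}$ and $L=\lceil\log n\rceil$, with logarithms to base two.
The number of nonzero entries of a vector $v$ is $\wt(v)$.

\begin{definition}
A random function on $[n]$ is \emph{$k$-independent} if its values at any $k$ distinct keys are independent and uniform.
It is $k$-independent with \emph{failure probability} $p$ if this holds conditioned on an event of probability at least $1-p$.
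\end{definition}

In our constructions this event depends only on a random \emph{setup}.
Once a successful setup is fixed, the function is exactly $k$-independent over the choice of a uniformly random table.

\begin{definition}
A \emph{$k$-generator} with period $n$ represents a $k$-independent function $h$ on $[n]$ and returns $h(0),h(1),\dots$ on successive calls to \texttt{emit()}.
After \texttt{seek($x$)} it continues from $h(x)$.
Its \emph{workspace} is the number of words that may be written after initialization.
\end{definition}

\paragraph{Model of computation.}
Words have $w=\Theta(\log|\F|)$ bits, and field elements are represented by the integers in $[|\F|]$.
Addition, subtraction and multiplication in $\F$ take constant time.
For prime fields this holds on a standard word RAM~\cite[Section 6]{cp}.
Random words and field elements can be drawn in constant time during initialization, and all later operations are deterministic.
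In the upper bounds we assume that $n$ exceeds a sufficiently large constant, since otherwise we can store all of $h$.

Let $b=\lfloor\log|\F|\rfloor$, and let $\E$ be an extension of $\F$ of degree $\lceil8L/b\rceil=O(1)$, so that $|\E|\ge n^8$.
A defining polynomial can be found in expected time $\poly\log|\F|$~\cite[Chapter 14]{gg}, after which we can add and multiply in $\E$ in constant time.
Cutting a key $x\in[n]$ into $b$-bit pieces gives an element $\xi_x\in\E$, and distinct keys give distinct elements.
We construct functions into $\E$ and obtain functions into $\F$ by keeping the first coordinate.

\subsection{$k$-independent functions from the literature}
A uniformly random polynomial of degree less than $K$ over $\E$, evaluated at $\xi_x$, is $K$-independent and takes $O(K)$ time and space~\cite{joffe}.
We also use the following tradeoff, specialized to our word length.

\begin{lemma}[Christiani, Pagh and Thorup {\cite[Corollary 1]{cpt}}]\label{lem:cpt}
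For $K\le n$, $z=O(L)$ and any positive integer $t$, there is a randomized data structure with space and initialization time $O(Kn^{1/t}t^3)$ and evaluation time $O(t^3)$.
With probability at least $1-1/n$, its setup selects a $K$-independent family of functions from $[n]$ to $\{0,1\}^z$.
\end{lemma}

Our addresses need slightly less than uniform bits.

\begin{definition}
A \emph{$K$-source} is a random function $f:[n]\to\{0,1\}^z$, with $z=O(L)$, whose values at any $K$ distinct keys are independent, and such that $\Pr[f(x)=v]\le n2^{-z}$ for all $x$ and $v$.
\end{definition}

Truncating the values of a $K$-source gives a $K$-source.
A $K$-independent function into $\E^r$, for $r=\lceil z/b\rceil=O(1)$, also gives one.
Take the low $b$ bits of the first coordinate of each component, and truncate to $z$ bits.
Every string then has probability at most $2^{r-z}\le n2^{-z}$.

\paragraph{Dependencies.}
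Let $g:[n]\to\E^B$ depend linearly on a uniformly random table over $\E$.
A \emph{dependency} of $g$ is a nonzero vector $a=(a_x)_{x\in[n]}$, with $a_x\in\E^B$, such that $\sum_x\langle a_x,g(x)\rangle=0$ for every table.
It \emph{involves} the keys $x$ with $a_x\ne0$, and its \emph{weight} is $\sum_x\wt(a_x)$.
Linearly independent linear forms in a uniform table are independent and uniform.
Thus the $nB$ entries of $g$ are $k$-independent if $g$ has no dependency of weight at most $k$.

\subsection{Expander graphs and codes}
\begin{lemma}[Gabber and Galil, see {\cite[Theorem 8.2]{hlw}}]\label{lem:gg}
For every $m$ there is an $8$-regular graph on $\mathbb{Z}_m^2$, with neighbors given by eight fixed affine maps, whose nontrivial eigenvalues have absolute value at most $5\sqrt2$.
\end{lemma}

\begin{lemma}[Capalbo et al.\ {\cite[Theorem 7.1]{crvw}}]\label{lem:crvw}
There are constants $\gamma\in(0,1)$ and $D\ge2$ with the following property.
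For every power of two $m$, one can construct in polynomial time a bipartite graph with $2m$ left vertices of degree $D$ and $m$ right vertices, in which every left set $X$ of size at most $\gamma m$ has at least $\frac34D|X|$ neighbors.
\end{lemma}

\begin{lemma}[Guruswami, Umans and Vadhan {\cite[Theorem 1.3]{guv}}]\label{lem:guv}
For all constants $\varepsilon,\eta>0$ and all $2\le K\le n$ there is a bipartite graph with left side $[n]$, left degree a power of two $D\le\poly L$, and at most $D^2K^{1+\varepsilon}$ right vertices, in which every left set $X$ of size at most $K$ has at least $(1-\eta)D|X|$ neighbors.
Each neighbor can be computed deterministically in time $\poly L$.
\end{lemma}

A $d\times B$ matrix $G$ has \emph{relative distance} $\delta$ if $\wt(Ga)\ge\delta d$ for all $a\ne0$.
We include Spielman's recursion to make clear that its constants do not depend on the field.

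\begin{lemma}[after Spielman~\cite{spielman}]\label{lem:code}
There are a constant $\delta_0\in(0,1)$ and a constant power of two $\rho\ge8/\delta_0$ with the following property.
Over every field and for every power of two $B$, there is a $\rho B\times B$ matrix $G$ of relative distance $\delta_0$ such that $G^{\mathsf T}y$ can be computed in time $O(B)$.
Its description has $O(B)$ words and can be computed in time $\poly B$.
\end{lemma}
\begin{proof}
Let $A_m$ be the $m\times2m$ adjacency matrix from Lemma~\ref{lem:crvw}.
For a left set $X$ with $|X|\le\gamma m$, at least $D|X|/2\ge|X|$ right vertices receive exactly one edge from $X$.
Hence $\wt(A_mv)\ge\wt(v)$ whenever $\wt(v)\le\gamma m$.

Define a $4B\times B$ matrix $C_B$ by $C_Ba=(a,a,a,a)$ for $B\le2/\gamma$, and otherwise by
\[
C_Ba=(a,\,v,\,A_Bv),\qquad v=C_{B/2}A_{B/2}\,a .
\]
We claim that $\wt(C_Ba)\ge\gamma B/2$ for $a\ne0$.
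This is clear in the base case and when $\wt(a)\ge\gamma B/2$.
Otherwise $A_{B/2}a\ne0$, so $\wt(v)\ge\gamma B/4$ by induction.
Either $\wt(v)\ge\gamma B/2$, or $\wt(A_Bv)\ge\wt(v)$ and the two parts together have weight at least $\gamma B/2$.

Put $\delta_0=\gamma/8$, and let $G$ consist of $\rho/4$ copies of $C_B$ stacked vertically.
The identity
\[
C_B^{\mathsf T}(y_1,y_2,y_3)=y_1+A_{B/2}^{\mathsf T}C_{B/2}^{\mathsf T}(y_2+A_B^{\mathsf T}y_3)
\]
gives a geometric series for both the time and the size of the description.
\end{proof}

\section{Raising the independence}\label{sec:level}
This section describes one \emph{level} of the construction.
A level has $d$ rows of $M$ cells.
A \emph{layout} $\Gamma:[n]\times[d]\to[M]$ assigns to key $x$ the cell $(j,\Gamma(x,j))$ in row $j$.
Cell $(j,p)$ stores a \emph{pole} $\alpha_{j,p}$, uniform in $\E\setminus\{\xi_x:x\in[n]\}$, and a table entry $T_{j,p}$, uniform in $\E$.
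All these choices are independent of each other and of the layout.
The layout and the poles form the setup.

Let $G$ be a $d\times B$ matrix of relative distance $\delta\le1$.
Writing $p_j=\Gamma(x,j)$, the level computes
\begin{equation}\label{eq:level}
g(x)=G^{\mathsf T}y(x),\qquad y_j(x)=T_{j,p_j}\prod_{i\ne j}(\xi_x-\alpha_{i,p_i}).
\end{equation}
Given the addresses $p_j$, prefix and suffix products give $y(x)$ in time $O(d)$, with no division.

\begin{definition}
In a set $X\subseteq[n]$, a key is \emph{crowded} if at least $\delta d/2$ of its cells are also cells of smaller keys in $X$.
The set $X$ is \emph{spread} if at most half of its keys are crowded.
\end{definition}

The next lemma obtains independence $k$ from a property of sets of only $O(k/d)$ keys.
The parameter $\ell_0$ equals $1$ except in Section~\ref{sec:error}.

\begin{lemma}\label{lem:poles}
Suppose that $B\le n$, $\delta d\ge8B$, $K\delta d\ge8k$ and $1\le\ell_0\le K$.
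Fix a layout in which every set of size between $\ell_0$ and $K$ is spread.
With probability at least $1-2n^{-2\ell_0}$ over the poles, $g$ has no dependency of weight at most $k$ that involves $\ell_0$ or more keys.
\end{lemma}
\begin{proof}
Dividing $g(x)$ by the nonzero scalar $\prod_i(\xi_x-\alpha_{i,p_i})$ changes neither the weights of its dependencies nor the keys they involve.
We may therefore analyze the function with $y_j(x)=T_{j,p_j}/(\xi_x-\alpha_{j,p_j})$.

Fix a vector $a$ of weight $m\le k$ that involves $\ell\ge\ell_0$ keys, and note that $\ell\le m\le\ell B$.
The coefficient of $T_{j,p}$ in $\sum_x\langle a_x,g(x)\rangle$ is
\begin{equation}\label{eq:coefficient}
\sum_{x:\,\Gamma(x,j)=p}\frac{(Ga_x)_j}{\xi_x-\alpha_{j,p}} .
\end{equation}
Call the cell \emph{live} if some numerator in this sum is nonzero.
Whether a cell is live does not depend on the poles.

Let $X$ consist of $\min\{\ell,K\}$ of the involved keys.
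It is spread, so at least half of its keys are not crowded.
Such a key $x$ has $(Ga_x)_j\ne0$ in at least $\delta d$ rows, and it shares fewer than $\delta d/2$ cells with smaller keys of $X$.
It therefore has at least $\delta d/2$ live cells that belong to no smaller key of $X$.
The number of live cells is thus at least
\[
\min\{\ell,K\}\,\delta d/4\ \ge\ 2\min\{\ell B,k\}\ \ge\ 2m .
\]

At a live cell, \eqref{eq:coefficient} is a nonzero rational function of $\alpha_{j,p}$, because the $\xi_x$ are distinct.
Its numerator has degree less than $n$, so it vanishes with probability at most $n/(|\E|-n)\le|\E|^{-3/4}$.
Different cells have independent poles.
Hence $a$ is a dependency with probability at most $|\E|^{-3m/2}$.

There are at most $(nB|\E|)^m\le|\E|^{5m/4}$ vectors of weight $m$.
The total probability is at most
\[
\sum_{m\ge\ell_0}|\E|^{-m/4}\le\sum_{m\ge\ell_0}n^{-2m}\le2n^{-2\ell_0}.\qedhere
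\]
\end{proof}

It remains to produce the layout.
Choosing the $d$ addresses of a key independently would take $d$ random words per key, which would cancel the gain from $k$ to $K$.
An expander walk needs only $O(1)$ words per key.

\begin{lemma}\label{lem:walk}
Let $\sigma\ge6/\delta$ be an integer with $\sigma\delta d\ge36L$, and let $M$ be the least power of four that is at least $2^\sigma K$.
A $K$-source $f$ with at least $\log M+18\sigma d$ output bits defines a layout with the following properties.
\begin{itemize}
\item[--] The cells of $x$ can be found from $f(x)$ in time $O(d)$, using an array that has $M2^{18\sigma}$ words and can be built in linear time.
\item[--] For every $\ell_0\ge1$, with probability at least $1-2n^{-2\ell_0}$ every set of size between $\ell_0$ and $K$ is spread.
\end{itemize}
\end{lemma}
\begin{proof}
Take the graph of Lemma~\ref{lem:gg} on $M$ vertices, raise it to the power $6\sigma$, and store its adjacency lists.
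The degree is $2^{18\sigma}$.
Since $(5\sqrt2/8)^6<1/2$, its transition matrix $W$ satisfies $\|W^e-J\|\le2^{-\sigma}$ for all $e\ge1$, where $J$ is the averaging matrix.
Read a prefix of $f(x)$ as a start vertex followed by $d-1$ edge labels, and let $\Gamma(x,\cdot)$ list the vertices of this walk.

First consider a uniformly random walk, $m$ fixed rows, and a set of at most $K$ cells in each of these rows.
Let $P_1,\dots,P_m$ be the coordinate projections onto these sets, and let $u$ be the uniform unit vector.
The probability that the walk visits all $m$ sets has the form $u^{\mathsf T}P_mW^{e_{m-1}}P_{m-1}\cdots W^{e_1}P_1u$.
We have $\|P_iu\|^2\le2^{-\sigma}$ and
\[
\|P_{i+1}W^{e_i}P_i\|\le\|P_{i+1}JP_i\|+2^{-\sigma}\le2^{1-\sigma},
\]
so this probability is at most $2^{(1-\sigma)m}$.

Now fix a set $X$ of size $\ell\le K$ and reveal $f$ on $X$ in increasing order.
Given the earlier values, each walk has probability at most $n$ times its uniform probability.
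By a union bound over sets of $\lceil\delta d/2\rceil$ rows, the next key is crowded with conditional probability at most
\[
n\,2^d\,2^{(1-\sigma)\delta d/2}\ \le\ n\,2^{-\sigma\delta d/4}\ \le\ n^{-8}.
\]
The first inequality uses $\sigma\delta\ge6$ and $\delta\le1$.
Thus $X$ fails to be spread with probability at most $2^\ell n^{-4\ell}$.
Summing over the at most $n^\ell$ sets of each size $\ell\ge\ell_0$ gives at most $\sum_{\ell\ge\ell_0}n^{-2\ell}\le2n^{-2\ell_0}$.
\end{proof}

We use two kinds of level.
A \emph{block level} takes $G$ from Lemma~\ref{lem:code}, so that $d=\rho B$, $\delta=\delta_0$ and $\delta d\ge8B$.
A \emph{scalar level} has $B=\delta=1$, and $G$ is a column of ones.
It keeps $r=O(1)$ independent tables over the same setup.
If it has no dependency of weight at most $k$, it is therefore a $k$-independent function into $\E^r$, and gives a $k$-source.
Both kinds take time $O(d)$ once the addresses are known.

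\section{Constant time generators with optimal space and workspace}\label{sec:main}
We place one block level on top of a chain of scalar levels.

\begin{restate}[Repeated]
There is a randomized data structure for a function $h:[n]\to\F$ that is $k$-independent with failure probability at most $2/n$.
It occupies $O(k)$ read-only words and is initialized in expected time $O(k)+\poly\log|\F|$.
It outputs any $\ell$ consecutive values of $h$ in time $O(\ell+\min\{k,\log n\})$, using $O(\min\{k,\log n\})$ words of workspace.
\end{restate}
\begin{proof}
Let $B$ be the least power of two that is at least $\min\{k,L\}$.
We construct a block level $g:[n]\to\E^B$ whose entries are $k$-independent and which can be evaluated in time $O(B)$.
We let $h(xB+i)$ be the first coordinate of entry $i$ of $g(x)$.
Any $\ell$ consecutive values lie in at most $\ell/B+2$ blocks, which gives the stated time and workspace.

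If $k\le L$, take $M=K=1$, so that every key reads all $\rho B=O(k)$ cells.
Sets of one key are spread, and Lemma~\ref{lem:poles} applies.
From now on let $k>L$.

\emph{The levels.}
Put $q=\lceil L^{1/4}\rceil$, and for $i\ge1$ put
\[
k_i=\left\lceil\frac{k}{Bq^{i-1}}\right\rceil,\qquad
\sigma_i=6+\left\lfloor\frac{i\log q}{40}\right\rfloor,\qquad
d_i=\left\lceil\frac{36L}{\sigma_i}\right\rceil .
\]
Let $I\ge1$ be the least index for which $k_I\le L$ or $(I-1)\log q\ge L^{2/3}$.
Then $I\le L^{2/3}+2$.
Level $i\ge1$ is intended to be a $k_i$-source, and it defines the layout of level $i-1$ through Lemma~\ref{lem:walk}.
\begin{itemize}
\item[--] Level $0$ is the block level, with $d=\rho B$, $\sigma=\lceil6/\delta_0\rceil$ and $K=k_1$.
\item[--] For $1\le i<I$, level $i$ is a scalar level with $d=d_i$, $\sigma=\sigma_i$ and $K=k_{i+1}$.
\item[--] If $k_I\le L$, level $I$ consists of $O(1)$ random polynomials of degree less than $k_I$.
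Otherwise it is the function of Lemma~\ref{lem:cpt} with $K=k_I$ and $t=\lceil L^{1/3}\rceil$.
\end{itemize}
At every level $\log M+18\sigma d=O(L)$, so sources with $O(L)$ output bits suffice.

\emph{Independence.}
At level $0$ we have $\sigma\delta_0d\ge6d\ge36L$ and $k_1\delta_0d\ge8k$.
At a level $1\le i<I$ we have $\sigma_i\ge6$ and $\sigma_id_i\ge36L$.
The choice of $I$ also gives $\sigma_i\le L^{2/3}$, so $d_i\ge36L^{1/3}\ge8q$.
As $qk_{i+1}\ge k_i$, it follows that $k_{i+1}d_i\ge8k_i$.
Thus the numerical conditions of Lemmas~\ref{lem:poles} and~\ref{lem:walk} hold at every level, with target independence $k$ at level $0$ and $k_i$ at level $i$.

The setup of level $I$ fails with probability at most $1/n$.
Fix a successful setup of level $i+1$.
Over the choice of its table, that level is a $k_{i+1}$-source.
By the two lemmas with $\ell_0=1$, the setup of level $i$ then fails with probability at most $4n^{-2}$.
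The total failure probability is at most $1/n+4In^{-2}\le2/n$.
The table of level $0$ is independent of all these events, so the entries of $g$ are exactly $k$-independent when no failure occurs.

\emph{Space.}
Level $0$ uses $O(Bk_1)=O(k)$ words.
For $1\le i<I$ we have $k_i>L>q$, and hence $k_{i+1}\le2k/(Bq^i)$.
Since $d_i\le6L\le6B$, the cells and adjacency lists of level $i$ occupy
\[
O\bigl((d_i+2^{18\sigma_i})\,2^{\sigma_i}k_{i+1}\bigr)=O\bigl(2^{19\sigma_i}k/q^i\bigr)=O\bigl(k/q^{i/2}\bigr)
\]
words. These bounds sum to $O(k)$.
If level $I$ consists of polynomials, it uses $O(L)=O(k)$ words.
Otherwise $k_I\le2k/(B2^{L^{2/3}})$, and it uses $O(k_I2^{L^{2/3}}L)=O(k)$ words.
Apart from the field $\E$ and the matrix $G$, everything is initialized in expected time linear in its size.

\emph{Time.}
To evaluate $g(x)$ we evaluate levels $I,I-1,\dots,0$ at $x$.
Levels $I$ and $0$ take time $O(L)$.
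Since $\sigma_i\ge(i\log q)/40$, the remaining levels take time proportional to
\[
\sum_{i=1}^{I-1}d_i\ \le\ I+\frac{1440L}{\log q}\sum_{i=1}^{I-1}\frac1i\ =\ O(L),
\]
where we used $\log I=O(\log q)$.
The total is $O(B)$.
\end{proof}

\begin{restate}[Repeated]
There is a worst-case constant time $k$-generator with range $\F$, period $n$, failure probability at most $2/n$ and space $O(k)$, whose workspace and seek time are $O(\min\{k,\log n\})$.
\end{restate}
\begin{proof}
Keep the current block of $g$ in a buffer.
Each \texttt{emit()} returns one entry and performs $O(1)$ steps of the evaluation of the next block, which is therefore ready after $B$ calls.
To seek, evaluate the block that contains the requested position and the block after it.
\end{proof}

\section{Generators with small probability of failure}\label{sec:error}
The bounds in Lemmas~\ref{lem:poles} and~\ref{lem:walk} are dominated by small sets of keys.
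Such sets can be handled by an explicit expander, at a cost in space that is small compared with $k$.

\begin{lemma}\label{lem:explicit}
For every constant $\varepsilon>0$ there is a power of two $B_0\le\poly L$ with the following property.
For every power of two $B\ge B_0$ and every $2\le K\le n$, there is a function from $[n]$ to $\F^B$, linear in a uniformly random table, with no dependency that involves at most $K$ keys.
It takes time $O(B)$ to evaluate and uses space $BK^{1+\varepsilon}\poly L$.
The same holds over $\E$.
\end{lemma}
\begin{proof}
Take the graph of Lemma~\ref{lem:guv} with $\eta=\delta_0/4$.
We may assume $D\ge\rho$, by repeating the graph on disjoint copies of its right side if necessary.
Let $G$ be the $D\times D/\rho$ matrix of Lemma~\ref{lem:code}.
Keep $P=\rho B/D$ independent tables indexed by the right vertices.
For each table, apply $G^{\mathsf T}$ to the entries at the $D$ neighbors of $x$, and concatenate the results.
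This takes time $D\poly L+O(PD)$, which is $O(B)$ for a suitable $B_0$.

A dependency restricts to a dependency for one of the tables, so consider a single table.
Let $a$ be a nonzero vector that involves a set $X$ of at most $K$ keys.
At least $(1-2\eta)D|X|$ of the edges leaving $X$ end at a vertex that receives no other edge from $X$.
Some $x\in X$ therefore has at least $(1-\delta_0/2)D$ such edges.
One of them corresponds to a nonzero entry of $Ga_x$.
The table entry at its endpoint has a nonzero coefficient, so $a$ is not a dependency.
\end{proof}

\begin{restate}[Repeated]
For every constant $\varepsilon\in(0,1)$ there are worst-case constant time $k$-generators with range $\F$, period $n$, and workspace and seek time $\poly\log n$, that have either
\begin{itemize}
\item[(a)] failure probability zero and space $k^{1+\varepsilon}\poly\log n$, or
\item[(b)] failure probability at most $2^{-k^{1-\varepsilon}}$ and space $O(k)$, provided that $k\ge(\log n)^a$ for a constant $a$ depending on $\varepsilon$.
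\end{itemize}
\end{restate}
\begin{proof}
As in Theorem~\ref{thm:gen}, it suffices to evaluate blocks of $B=\poly L$ values in time $O(B)$.
Part (a) is Lemma~\ref{lem:explicit} with $K=\max\{k,2\}$.

For (b), let $\kappa=\lceil k^{1-\varepsilon}\rceil$, and let $B$ be the least power of two that is at least $L(L+B_0)$.
Put $k_1=\max\{\kappa,\lceil k/B\rceil\}$ and $k_{i+1}=\max\{\kappa,\lceil k_i/2\rceil\}$.
Let $I\le L+1$ be the first index with $k_I=\kappa$.
A \emph{patch} is an independent copy of the function in Lemma~\ref{lem:explicit} over $\E$, with $K=\kappa$.
\begin{itemize}
\item[--] Level $I$ consists of the first $r=O(1)$ entries of a patch of length $B_0$.
\item[--] For $1\le i<I$, level $i$ is a scalar level with $d=6L$, $\sigma=6$ and $K=k_{i+1}$, to which we add the first $r$ entries of a patch of length $B_0$.
\item[--] Level $0$ is a block level with $K=k_1$, to which we add a patch of length $B$.
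\end{itemize}
The layout of level $i$ again comes from level $i+1$.
At level $0$ we apply Lemma~\ref{lem:walk} with $\sigma=\lceil6/\delta_0\rceil$ and only $d'$ rows, where $d'$ is the least power of two that is at least $6L$.
We then use each of the $d'$ addresses in $\rho B/d'$ different rows.
This does not change which keys are crowded, and it keeps the walk description at $O(L)$ bits.

The numerical conditions of Lemmas~\ref{lem:poles} and~\ref{lem:walk} hold, since $6Lk_{i+1}\ge8k_i$ and $k_1\delta_0\rho B\ge8k$.
A level and its patch use separate tables, so a dependency of their sum is a dependency of both.
The patch excludes dependencies that involve at most $\kappa$ keys.
Given that level $i+1$ has a successful setup, the two lemmas with $\ell_0=\kappa$ exclude the other dependencies of weight at most $k_i$ (at most $k$ for level $0$), except with probability $4n^{-2\kappa}$.
Level $I$ never fails.
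The total failure probability is at most $4(L+1)n^{-2\kappa}\le2^{-\kappa}$.

Evaluation takes time $O(I(L+B_0)+B)=O(B)$.
The levels use $O((B+L^2)k_1)=O(k+B\kappa)$ words, and the patches use $\kappa^{1+\varepsilon}\poly L=k^{1-\varepsilon^2}\poly L$ words.
Both bounds are $O(k)$ when $k\ge(\log n)^a$ for a large enough constant $a$.
\end{proof}

\section{A lower bound on time and workspace}\label{sec:lower}
The lower bound holds in the cell probe model.
Computation and temporary memory within a call are free, and probes may be adaptive.
Addresses fit in a word.

\begin{restate}[Repeated]
Consider a $k$-generator with range $\F$, period $n$ and failure probability at most $1/2$.
Suppose that it has $S$ read-only words, keeps $s\ge1$ writable words between calls, and makes at most $tn$ expected probes to the read-only words during its $n$ calls. Then
\[
(t+1)\,s=\Omega\left(\min\left\{k,\ \frac{\log(n/k)}{\log(2+S/k)}\right\}\right).
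\]
\end{restate}
\begin{proof}
Let $\beta=\log|\F|$, and fix an integer constant $C\ge1$ with $w\le C\beta$ and $\log n\le C\beta$.
Put
\[
\ell=4C(s+1),\qquad m=\lfloor k/\ell\rfloor,\qquad q=\lfloor k/(16C)\rfloor,\qquad \tau=\lfloor16t\ell\rfloor .
\]
The claim is immediate if $k<\max\{\ell,32C\}$ or $n<16k$, so assume neither holds.
Then $m\ell\ge k/2$ and $q=\Theta(k)$.
Since $\tau=O(ts)$, it suffices to derive a contradiction from
\begin{equation}\label{eq:assume}
\tau\le q/2\qquad\text{and}\qquad(2+2S/q)^\tau\le n/(4k).
\end{equation}

Condition on the generator not failing.
The output is now exactly $k$-independent, and the expected number of probes is at most $2tn$.
With probability at least $1/2$ there are at most $4tn$ probes.
Fix an execution of this kind, and divide its calls into $W=\lfloor n/\ell\rfloor\ge n/(2\ell)$ windows of $\ell$ consecutive calls.
At least $W/2$ windows make at most $\tau$ probes each.

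We claim that some set $Q$ of $\min\{q,S\}$ read-only words contains all the probes of at least $m$ windows.
If $S\le q$, take all the words.
Otherwise choose $Q$ uniformly at random.
It contains any given $\tau$ or fewer words with probability at least $(q/(2S))^\tau\ge4k/n$, by~\eqref{eq:assume}.
The expected number of windows covered is therefore at least $(W/2)(4k/n)\ge k/\ell\ge m$, which proves the claim.

Describe the addresses and contents of $Q$, the indices of $m$ covered windows, and the $s$ writable words at the start of each of these windows.
The number of such descriptions is at most
\[
2^{2qw}\,n^m\,2^{msw}\ \le\ 2^{k\beta/8}\,2^{mC\beta(s+1)}\ \le\ 2^{m\ell\beta/2}.
\]
By simulating the windows, a description determines $m\ell\le k$ distinct positions and the values output there.
By $k$-independence, a fixed description agrees with the output with probability at most $2^{-m\ell\beta}$.
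Some description therefore agrees with probability at most $2^{-m\ell\beta/2}<1/2$.
But we showed that one agrees with probability at least $1/2$.
\end{proof}

\section{Applications}\label{sec:app}
\paragraph{Hashing to vectors.}
Apply Theorem~\ref{thm:main} with $n=um$ and view $h$ as a $u\times m$ matrix.
Its entries are $k$-independent, it is stored in $O(k)$ words, and any row can be computed in time $O(m+\log u)$.
Consider a linear sketch that adds a multiple of row $x$ whenever key $x$ is updated, and whose analysis needs $k$-independent entries.
As soon as $m\ge\log u$, its update time is $O(m)$, the same as if the whole matrix were stored.
Replacing $k$ by $km$ makes any $k$ complete rows independent, in the optimal space $O(km)$.

\paragraph{Load balancing with several dispatchers.}
Christiani and Pagh~\cite[Section 7]{cp} assign the $i$th task to a machine using the $i$th output of a generator, and their analysis uses only $k$-independence.
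With Theorem~\ref{thm:gen}, several dispatchers can work on disjoint ranges of task numbers.
They share one read-only seed of $O(k)$ words, keep $O(\log n)$ private words each, and spend constant time per task without communicating.
The load guarantee holds for all their tasks together, up to the added failure probability $2/n$.
The machine that received any earlier task can be recomputed in time $O(\log n)$, so the assignments need not be stored.

\end{document}
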